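\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\kl}{K_\ell}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sections of Bodies with Generalized Axial Symmetry]
{An Elementary Proof of Rubin's Theorems on Sections of Bodies with
Generalized Axial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\R^n$ be invariant under $O(n-\ell)\times O(\ell)$, and let its
$i$-dimensional central sections be smaller than those of a star body $B$.
Rubin proved that, for $i+\ell\le n$, the body $A$ has the smaller volume if
$i\le\ell$, or if $i\le\ell+2$ and $A$ is convex, and that sections with equal
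canonical angles suffice. He also showed that the conclusion fails for
$i>\ell+2$. We give short proofs of these results which use only calculus and
linear algebra. The affirmative part follows from Archimedes' theorem on the
projection of a sphere. The counterexample is built from three Gaussian
functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1\le i<n$. We write $G_{n,i}$ for the set of $i$-dimensional linear
subspaces of $\R^n$ and $\vol_i$ for $i$-dimensional volume.

\medskip
\noindent{\bf Question:} For which origin-symmetric (o.s.) bodies
$A,B\subset\R^n$ do the inequalities
\begin{equation}\label{sec}
\vol_i(A\cap\xi)\le\vol_i(B\cap\xi),\qquad \xi\in G_{n,i},
\end{equation}
force $\vol_n(A)\le\vol_n(B)$?
\medskip

For convex bodies and $i=n-1$ this is the problem of Busemann and Petty
\cite{BP}, whose answer is affirmative exactly when $n\le4$; see \cite{GKS},
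\cite{K3}. Convex counterexamples exist for every $i\ge4$ \cite{BZ},
\cite{RZ}, \cite{K2}. For $i=2,3$ an affirmative answer was obtained when $A$
is a convex body of revolution \cite{G}, \cite{Z}, \cite{GZ}, \cite{RZ}, and
recently, by Lin, Liu, and Xiong \cite{LLX}, for all o.s. convex bodies. Rubin
\cite{R} found that a generalized axial symmetry gives affirmative results for
large $i$ too, and that a small family of sections is then enough. Neither
feature is covered by \cite{LLX}.

\medskip
\noindent{\bf Main results.} Our purpose is to give a simpler proof of the two
main theorems of \cite{R}. Let $1\le\ell<n$ and write $x=(x',x'')$ with
$x'\in\R^{n-\ell}$, $x''\in\R^\ell$. The group $\kl=O(n-\ell)\times O(\ell)$
acts on these two components, and a body invariant under it is called
$\kl$-symmetric.

For $\xi\in G_{n,i}$, the restriction of the quadratic form $|x''|^2$ to $\xi$
has rank at most $m=\min(i,\ell)$. Its $m$ largest eigenvalues
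$\lambda_1,\dots,\lambda_m\in[0,1]$ are the squared cosines of the
{\it canonical angles} between $\xi$ and $\R^\ell$. Put
\[
G_{n,i}^\ell=\{\xi\in G_{n,i}:\lambda_1=\dots=\lambda_m\}.
\]
This set is $\kl$-invariant, because the form $|x''|^2$ is.

\begin{theorem}[Rubin]\label{pos}
Let $i+\ell\le n$. Consider a $\kl$-symmetric star body $A$ and an o.s. star
body $B$ in $\R^n$ with
\begin{equation}\label{hyp}
\vol_i(A\cap\xi)\le\vol_i(B\cap\xi)\qquad\text{for all }\xi\in G_{n,i}^\ell.
\end{equation}
Then $\vol_n(A)\le\vol_n(B)$ in each of the following cases:

{\rm(a)} $1\le i\le\ell$;

{\rm(b)} $i\in\{\ell+1,\ell+2\}$ and $A$ is convex.
\end{theorem}

\begin{theorem}[Rubin]\label{neg}
Let $\ell+2<i<n$ and $B=\{x:|x'|^4+|x''|^4\le1\}$. Some infinitely smooth
$\kl$-symmetric convex body $A$ satisfies \eqref{sec} on all of $G_{n,i}$ and
has $\vol_n(A)>\vol_n(B)$.
\end{theorem}

We add three comments on the proofs and their sources.

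$1^0$. In \cite{R}, Theorem \ref{pos} is obtained by computing Radon
transforms in terms of canonical angles, approximating $A$ by smooth bodies,
and inverting an Abel integral by fractional differentiation. We write the
subspaces as graphs. Then \eqref{hyp} says that one function has non-negative
means over spheres, Archimedes' theorem turns these into integrals over
intervals, and nothing has to be smoothed or inverted. From \cite{R} we keep
the averaging over $\kl$ and the monotonicity property through which convexity
enters; for bodies of revolution compare \cite{G}. Lemma \ref{vol} is a form of
Lutwak's comparison argument \cite{Lu}, with a pointwise inequality in place of
H\"older's, in the spirit of \cite{Zv}.

$2^0$. The proof of Theorem \ref{neg} in \cite{R} passes through
$k$-intersection bodies, their sections, the analytic continuation of cosine
transforms, and Koldobsky's second derivative test \cite{K1},
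\cite[Theorem 4.21]{K3}. We replace all of this by one observation: the
integral of a certain Gaussian over any subspace is a convex function of a
parameter, while its integral against $\rho_B^{n-i}$ is not. The property of
$B$ that we exploit is the flatness detected by Koldobsky's test. Gaussians
were used to study embeddings in $L_p$, $p<0$, by Kalton and Koldobsky
\cite{KK} and by Kalton and Zymonopoulou \cite{KZ}; the latter also rescale one
summand of a direct sum, as we do. Producing $A$ by a perturbation of the
radial function is standard \cite{Lu}, \cite{G}, \cite{Z}.

$3^0$. The perturbation lemma \cite[Lemma 4.5]{R} assumes positive curvature,
but the curvature of $B$ in Theorem \ref{neg} vanishes where $x'=0$ or $x''=0$.
Our perturbation is a dilation near these points, so that it preserves
convexity there as well.

\medskip
Section 2 translates the hypothesis \eqref{hyp}, Section 3 derives Theorem
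\ref{pos}, and Section 4, which does not depend on them, contains the proof of
Theorem \ref{neg}. None of the results cited above is used.

\medskip
\noindent{\bf Notation:} The standard basis of $\R^n$ is $e_1,\dots,e_n$.
Spheres $S^k$ carry surface measure, of total mass $\sigma_k$ (counting measure
if $k=0$), and $d\gamma$ is the Haar probability measure on $\kl$. The radial
function $\rho_L(x)=\max\{r\ge0:rx\in L\}$ of a star body $L$ is regarded as a
continuous function on $\R^n\setminus\{0\}$, homogeneous of degree $-1$. The
body is infinitely smooth if $\rho_L$ is.

\section{Sections with Equal Canonical Angles}

In Sections 2 and 3, the bodies $A$ and $B$ are those of Theorem \ref{pos}.
Define
\[
D(s)=\int_{\kl}(\rho_B^i-\rho_A^i)\big(\gamma(e_1+se_n)\big)\,d\gamma,
\qquad s\ge0.
\]
Thus $D(s)$ is the mean of $\rho_B^i-\rho_A^i$ over the orbit
$\{|x'|=1,\ |x''|=s\}$. It is continuous and is $O(s^{-i})$ as $s\to\infty$.

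\begin{lemma}\label{mean}
For every $t>0$,
\begin{equation}\label{means}
\int_{S^{i-1}}D\Big(t\sqrt{\theta_1^2+\dots+\theta_m^2}\,\Big)\,d\theta\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Since $i\le n-\ell$, we may define an injective map
$T:\R^i\to\R^{n-\ell}\times\R^\ell$ by
\[
(Tz)'=(z_1,\dots,z_i,0,\dots,0),\qquad (Tz)''=t\,(z_1,\dots,z_m,0,\dots,0).
\]
Let $\xi$ be its image. The forms $|Tz|^2$ and $|(Tz)''|^2$ are both diagonal
in $z$, and comparing their coefficients gives
$\lambda_1=\dots=\lambda_m=t^2/(1+t^2)$. Hence $\gamma\xi\in G_{n,i}^\ell$ for
all $\gamma\in\kl$. If $J>0$ is the Jacobian of $T:\R^i\to\xi$, then polar
coordinates in $\R^i$ and \eqref{hyp} give
\[
\frac Ji\int_{S^{i-1}}(\rho_B^i-\rho_A^i)(\gamma T\theta)\,d\theta
=\vol_i(B\cap\gamma\xi)-\vol_i(A\cap\gamma\xi)\ge0.
\]
Integrate over $\gamma$. As $|(T\theta)'|=1$ and
$|(T\theta)''|=t\sqrt{\theta_1^2+\dots+\theta_m^2}$, this yields \eqref{means}.
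\end{proof}

\section{Comparison of Volumes}

\subsection{A lower bound}
Set $w(s)=\rho_A^{n-i}(e_1+se_n)$ and $c=\sigma_{n-\ell-1}\sigma_{\ell-1}$.

\begin{lemma}\label{vol}
We have
\begin{equation}\label{low}
\vol_n(B)-\vol_n(A)\ge\frac ci\int_0^\infty w(s)D(s)\,s^{\ell-1}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely, since $w(s)D(s)=O(s^{-n})$ as $s\to\infty$.
Write $x=r(u,sv)$ with $r,s>0$, $u\in S^{n-\ell-1}$, $v\in S^{\ell-1}$. Then
$dx=r^{n-1}s^{\ell-1}\,dr\,ds\,du\,dv$, and integration in $r$ gives
\[
\vol_n(B)-\vol_n(A)=\int_0^\infty s^{\ell-1}
\iint\frac{(\rho_B^n-\rho_A^n)(u,sv)}{n}\,du\,dv\,ds.
\]
The convexity of $y\mapsto y^{n/i}$ implies
\begin{equation}\label{tan}
\frac{b^n-a^n}{n}\ge a^{n-i}\,\frac{b^i-a^i}{i},\qquad a,b\ge0.
\end{equation}
Apply this with $a=\rho_A(u,sv)$ and $b=\rho_B(u,sv)$. By the symmetry of $A$,
we have $a^{n-i}=w(s)$ for all $u,v$, and \eqref{low} follows.
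\end{proof}

\subsection{The case $i\le\ell$}
Here $m=i$, so \eqref{means} reads $D(t)\ge0$ for all $t>0$. By \eqref{low},
Theorem \ref{pos}(a) is proved. \qed

\subsection{The cases $i=\ell+1$ and $i=\ell+2$}
Now $m=\ell$. For $k=\ell,\ell+1$ put
\[
I_k(t)=\int_{S^k}D\Big(t\sqrt{\theta_1^2+\dots+\theta_\ell^2}\,\Big)\,d\theta.
\]
Lemma \ref{mean} states that $I_{i-1}\ge0$. Slicing $S^{\ell+1}$ along its last
coordinate, we get
\[
I_{\ell+1}(t)=\int_{-\pi/2}^{\pi/2}I_\ell(t\cos\psi)\cos^\ell\psi\,d\psi,
\]
so $I_{\ell+1}\ge0$ in both cases. Next, write a point of $S^{\ell+1}$ as
$(v\cos\psi,\,\omega\sin\psi)$ with $v\in S^{\ell-1}$, $\omega\in S^1$,
$0\le\psi\le\pi/2$. The surface element is
$\cos^{\ell-1}\psi\,\sin\psi\,d\psi\,dv\,d\omega$, and the substitution
$s=t\cos\psi$ gives
\begin{equation}\label{arch}
\int_0^tD(s)\,s^{\ell-1}\,ds=\frac{t^\ell}{2\pi\sigma_{\ell-1}}\,
I_{\ell+1}(t)\ge0,\qquad t>0.
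\end{equation}
(This is Archimedes' theorem: the uniform measure on $S^{\ell+1}$ projects to
the uniform measure on the ball of $\R^\ell$.)

Since $A$ is convex and $\kl$-symmetric, $1/\rho_A$ is a norm and the function
$s\mapsto1/\rho_A(e_1+se_n)$ is even and convex. Therefore $w$ is
non-increasing on $[0,\infty)$, and it tends to $0$. For $y>0$ the set
$\{s\ge0:w(s)>y\}$ is thus empty or of the form $[0,t)$. By Fubini's theorem
and \eqref{arch},
\[
\int_0^\infty w(s)D(s)\,s^{\ell-1}\,ds
=\int_0^\infty\Big(\int_{\{w>y\}}D(s)\,s^{\ell-1}\,ds\Big)dy\ge0.
\]
Together with \eqref{low}, this proves Theorem \ref{pos}(b). \qed

\section{The Counterexample}

Let $\ell+2<i<n$ and $\rho_B(x)=(|x'|^4+|x''|^4)^{-1/4}$.

\begin{lemma}\label{test}
There is a continuous $\kl$-invariant function $h$ on $S^{n-1}$ such that
\begin{equation}\label{hh}
\int_{S^{n-1}\cap\xi}h\ge0\quad\text{for all }\xi\in G_{n,i},
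\qquad\int_{S^{n-1}}\rho_B^{n-i}\,h<0.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let $g_t(x)=t^{-\ell/2}\exp(-|x'|^2-|x''|^2/t)$. On a subspace
$\xi\in G_{n,i}$, the form $|x''|^2$ has the eigenvalues
$\lambda_1,\dots,\lambda_\ell\in[0,1]$ and $i-\ell$ further eigenvalues equal
to $0$. Since $|x'|^2=|x|^2-|x''|^2$, integration in an orthonormal eigenbasis
gives
\begin{equation}\label{gauss}
\int_\xi g_t=\pi^{i/2}\prod_{j=1}^\ell\big(\lambda_j+(1-\lambda_j)t\big)^{-1/2}.
\end{equation}
Each factor is log-convex in $t$, so \eqref{gauss} is a convex function of $t$.

On the other hand, put $p=(n-i)/4$. Replacing $x''$ by $\sqrt t\,x''$, we have
\[
F(t):=\int_{\R^n}\rho_B^{n-i}\,g_t
=\int_{\R^n}\big(|x'|^4+t^2|x''|^4\big)^{-p}e^{-|x|^2}\,dx,
\]
and
\[
F'(t)=-p\int_{\R^n}\frac{2t\,|x''|^4\,e^{-|x|^2}}
{(|x'|^4+t^2|x''|^4)^{p+1}}\,dx<0.
\]
Because $2t|x'|^2|x''|^2\le|x'|^4+t^2|x''|^4$, the last integrand is at most
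$|x''|^2|x'|^{-(n-i+2)}e^{-|x|^2}$. This majorant is integrable, as
$n-i+2<n-\ell$. It justifies the differentiation, and by dominated convergence
$F'(t)\to0$ as $t\to0$. So the negative function $F'$ cannot be non-decreasing,
and $F$ is not convex. Being continuous, $F$ satisfies
$F(a)+F(b)<2F(\frac{a+b}2)$ for some $a,b>0$.

The function $g=g_a+g_b-2g_{(a+b)/2}$ therefore has $\int_\xi g\ge0$ for every
$\xi\in G_{n,i}$ and $\int_{\R^n}\rho_B^{n-i}g<0$. In polar coordinates, these
are the inequalities \eqref{hh} for
\begin{equation}\label{hdef}
h(\theta)=\int_0^\infty g(r\theta)\,r^{i-1}\,dr. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
On $S^{n-1}$, the quotient $h/\rho_B^i$ is a continuous function of
$|\theta''|^2\in[0,1]$. Approximate it uniformly from above by a smooth
function of $|\theta''|^2$ which is constant near $0$ and constant near $1$. If
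the approximation is close enough, we obtain a $\kl$-invariant function
$\vp\in C^\infty(S^{n-1})$ with
\[
\vp\rho_B^i\ge h,\qquad\int_{S^{n-1}}\vp\rho_B^n<0,
\]
which, for some $\delta>0$, is constant on each of the sets
$\{|\theta'|<\delta\}$ and $\{|\theta''|<\delta\}$. For small $\e>0$, define an
infinitely smooth $\kl$-symmetric star body $A$ by
\[
\rho_A^i=(1-\e\vp)\,\rho_B^i\qquad\text{on }S^{n-1}.
\]
For every $\xi\in G_{n,i}$,
\[
\vol_i(B\cap\xi)-\vol_i(A\cap\xi)=\frac\e i\int_{S^{n-1}\cap\xi}\vp\rho_B^i
\ge\frac\e i\int_{S^{n-1}\cap\xi}h\ge0,
\]
whereas Bernoulli's inequality gives
\[
\vol_n(A)-\vol_n(B)=\frac1n\int_{S^{n-1}}\big((1-\e\vp)^{n/i}-1\big)\rho_B^n
\ge-\frac\e i\int_{S^{n-1}}\vp\rho_B^n>0.
\]

It remains to check convexity. We have $A=\{N_\e\le1\}$, where $N_\e(0)=0$ and
\[
N_\e(x)=\big(|x'|^4+|x''|^4\big)\big(1-\e\vp(x/|x|)\big)^{-4/i}.
\]
This function is smooth away from $0$ and homogeneous of degree $4$, hence of
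class $C^2$ on $\R^n$. It is enough to show that its Hessian is positive
semi-definite at each unit vector $x$. For $\e=0$, direct differentiation shows
that
\[
\langle\nabla^2N_0(x)y,y\rangle\ge4|x'|^2|y'|^2+4|x''|^2|y''|^2.
\]
If $|x'|<\delta$ or $|x''|<\delta$, then $N_\e$ is a positive constant multiple
of $N_0$ near $x$, and there is nothing more to prove. On the rest of the
sphere, $\nabla^2N_0\ge4\delta^2I$, and $\nabla^2N_\e\to\nabla^2N_0$ uniformly
as $\e\to0$. Hence $A$ is convex for all sufficiently small $\e$.
\end{proof}

\begin{remark}
Formula \eqref{gauss} also shows that convexity cannot be dropped from Theorem
\ref{pos}(b), even under the stronger hypothesis \eqref{sec}, as conjectured in
\cite[Section 1]{R}. The formula holds for all $i>\ell$ and is non-increasing
in $t$. So the function $h$ given by \eqref{hdef} with $g=g_1-g_2$ has
non-negative integrals over all $S^{n-1}\cap\xi$, while
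$h(e_n)=\frac12\Gamma(i/2)\,(1-2^{(i-\ell)/2})<0$. Take for $B$ a
$\kl$-symmetric star body whose radial function is positive, and so
concentrated on $\{h<0\}$ that $\int_{S^{n-1}}\rho_B^{n-i}h<0$. For small
$\e>0$, the body with $\rho_A^i=\rho_B^i-\e h$ on $S^{n-1}$ satisfies
\eqref{sec}, and $\vol_n(A)>\vol_n(B)$ by \eqref{tan} with $a=\rho_B$,
$b=\rho_A$. In the range of Theorem \ref{pos}(b), this $A$ is necessarily
non-convex.
\end{remark}

\begin{thebibliography}{GKS}

\bibitem[BZ]{BZ} J. Bourgain and G. Zhang, {\it On a generalization of the
Busemann--Petty problem}, Convex Geometric Analysis, MSRI Publ. 34, Cambridge
Univ. Press, 1999, 65--76.

\bibitem[BP]{BP} H. Busemann and C. M. Petty, {\it Problems on convex bodies},
Math. Scand. 4 (1956), 88--94.

\bibitem[G]{G} R. J. Gardner, {\it Intersection bodies and the Busemann--Petty
problem}, Trans. Amer. Math. Soc. 342 (1994), 435--445.

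\bibitem[GKS]{GKS} R. J. Gardner, A. Koldobsky, and T. Schlumprecht, {\it An
analytic solution to the Busemann--Petty problem on sections of convex bodies},
Ann. of Math. 149 (1999), 691--703.

\bibitem[GZ]{GZ} E. Grinberg and G. Zhang, {\it Convolutions, transforms, and
convex bodies}, Proc. London Math. Soc. 78 (1999), 77--115.

\bibitem[KK]{KK} N. J. Kalton and A. Koldobsky, {\it Intersection bodies and
$L_p$-spaces}, Adv. Math. 196 (2005), 257--275.

\bibitem[KZ]{KZ} N. J. Kalton and M. Zymonopoulou, {\it Positive definite
distributions and normed spaces}, Adv. Math. 227 (2011), 986--1018.

\bibitem[K1]{K1} A. Koldobsky, {\it Second derivative test for intersection
bodies}, Adv. Math. 136 (1998), 15--25.

\bibitem[K2]{K2} A. Koldobsky, {\it A functional analytic approach to
intersection bodies}, Geom. Funct. Anal. 10 (2000), 1507--1526.

\bibitem[K3]{K3} A. Koldobsky, {\it Fourier Analysis in Convex Geometry},
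Amer. Math. Soc., 2005.

\bibitem[LLX]{LLX} C. Lin, Y.-D. Liu, and G. Xiong, {\it An affirmative
solution to the generalized Busemann--Petty problem with subspace dimensions
$2$ and $3$}, arXiv:2608.05621 (2026).

\bibitem[Lu]{Lu} E. Lutwak, {\it Intersection bodies and dual mixed volumes},
Adv. Math. 71 (1988), 232--261.

\bibitem[R]{R} B. Rubin, {\it The lower dimensional Busemann--Petty problem for
bodies with the generalized axial symmetry}, Israel J. Math. 173 (2009),
213--233. Our references are to the version arXiv:math/0701317.

\bibitem[RZ]{RZ} B. Rubin and G. Zhang, {\it Generalizations of the
Busemann--Petty problem for sections of convex bodies}, J. Funct. Anal. 213
(2004), 473--501.

\bibitem[Z]{Z} G. Zhang, {\it Sections of convex bodies}, Amer. J. Math. 118
(1996), 319--340.

\bibitem[Zv]{Zv} A. Zvavitch, {\it The Busemann--Petty problem for arbitrary
measures}, Math. Ann. 331 (2005), 867--887.

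\end{thebibliography}

\end{document}
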